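# Sequences of Constrained Willmore Immersions with Unbounded Multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We study conformally constrained Willmore immersions into $\mathbb R^m$ whose Lagrange multipliers tend to infinity. In this limit the elliptic Euler–Lagrange equation degenerates to the hyperbolic equation of isothermic surfaces. We find a conservation law that survives the degeneration, and we deduce from it a sharp $C^{1,1/2}$ estimate independent of the size of the multiplier. For closed surfaces we show that, away from the zeros of the limiting multiplier, the diffuse loss of curvature is the mass of a stationary one-dimensional varifold. Energy concentrates there only at branch points of multiplicity at least three, in explicit amounts. Conversely, every weak isothermic immersion is, locally and away from these zeros, a strong $W^{2,2}$ limit of constrained Willmore immersions. This answers a question of Rivière.*

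**Math. Class.** 53A31, 53C42, 49Q10, 35B25, 35B65, 35J48, 35L65.

## 1. Introduction

### 1.1 The Willmore functional in a fixed conformal class

Let $\Phi$ be a conformal immersion of a planar domain into $\mathbb R^m$, $m\ge3$. Write $z=x_1+ix_2$ and $e^\lambda=|\partial_1\Phi|$. We denote by $n$ the Gauss map, by $H$ the mean curvature vector, by $\pi_n$ the normal projection and by $D=\pi_n d$ the normal connection. The dot is the complex bilinear scalar product. Set
$$U=e^\lambda H,\qquad h=2e^{-\lambda}\pi_n(\Phi_{zz}),\qquad K=|U|^2-|h|^2 .$$
Then $|\nabla n|^2=2(|U|^2+|h|^2)$ and $-\Delta\lambda=K$. The Willmore energy is $W(\Phi)=\int|U|^2dx$.

A smooth immersion is **constrained Willmore**, with holomorphic **multiplier** $q\,dz^2$, if
$$e^\lambda\Big(\Delta^\perp H+2\,\Re\big((H\cdot\bar h)h\big)\Big)=4\,\Re(\bar q h),\qquad \Delta^\perp=D_1^2+D_2^2. \tag{1.1}$$
This is the Euler–Lagrange equation of $W$ in a fixed conformal class [BoPP, Ri2, KS3]. Both the equation and the multiplier are Möbius invariant.

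A **weak conformal immersion** is a $W^{2,2}$ map that is conformal almost everywhere and has $\lambda\in L^\infty$. It is **isothermic** for $q\not\equiv0$ if $\Re(\bar qh)=0$. Isothermic immersions are the points at which the conformal constraint is degenerate. Near a point where $q\ne0$ there is a coordinate in which $q=iQ$ is constant, with $Q>0$. The right side of (1.1) is then $4Q\,\Im h$, and the isothermic equation is
$$\Im h=0,\qquad\text{that is,}\qquad \pi_n(\partial_1\partial_2\Phi)=0. \tag{1.2}$$

### 1.2 Large multipliers

The compactness theory of Willmore surfaces, the case $q=0$, rests on $\varepsilon$-regularity [KS1, Ri3, BR]. There are such estimates for (1.1), but they deteriorate as $|q|$ grows [Be]. The energy quantization of [SW], for other constraints, also assumes bounded multipliers.

A bound on the energy does not bound the multiplier. Rivière proved that when $Q\to\infty$ and
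$$\|\lambda\|_{L^\infty}+\|\nabla n\|_{L^2}\le\Lambda, \tag{1.3}$$
solutions subconverge weakly in $W^{2,2}_{loc}$ to solutions of (1.2); see [Ri2] and [Ri1, Theorem 1]. He regarded (1.1) as a viscous approximation of (1.2). In the remark following that theorem, he asked whether these limits are more regular than arbitrary weak isothermic immersions.

The main result of [Ri1] concerns the limiting equation. When smooth isothermic immersions converge weakly to a smooth one, the non-atomic defect of $|\nabla n|^2$ is transported along the principal directions. To our knowledge, no corresponding description has been available for sequences of solutions of (1.1), nor any estimate beyond (1.3) that is uniform in $Q$.

The linearization of (1.1) at a plane shows the difficulty. It is $\Delta^2\varphi+8Q\,\partial_1\partial_2\varphi=0$, and its symbol vanishes on the lemniscate $|\xi|^4=8Q\xi_1\xi_2$. Thus the fourth order term does not damp oscillations. At scales larger than $Q^{-1/2}$ the solutions behave like waves.

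### 1.3 Main results

The first result is an estimate that is uniform in the multiplier.

**Theorem 1.** *Given $m\geq 3$ and $\Lambda>0$, there are $\varepsilon_0,Q_0,C>0$ with the following property. Let $\Phi:B_1\to\mathbb R^m$ be a conformal constrained Willmore immersion with constant multiplier $q\in\mathbb C$, satisfying (1.3). If either $\|\nabla n\|_{L^2}\le\varepsilon_0$ or $|q|\ge Q_0$, then*
$$\int_{B_r(x)}|\nabla^2\Phi|^2\le C\,r\qquad\text{for } x\in B_{1/2},\ r\le\tfrac14 .$$
*In particular $\|\nabla\Phi\|_{C^{0,1/2}(B_{1/2})}\le C$.*

In the second alternative the energy need not be small.

Now let $\Sigma$ be a closed oriented surface of positive genus. Norms on $\Sigma$ refer to the conformal metric of constant curvature and unit area, and $\|q\|$ is the $L^2$ norm. Let $\Phi_k:\Sigma\to\mathbb R^m$ be constrained Willmore immersions with multipliers $q_k$. Assume that $W(\Phi_k)$ is bounded and that the conformal classes stay in a compact subset of the moduli space.

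We use the weak closure lemma of [Ri2], restated as [Ri1, Lemma 1]. After passing to a subsequence and composing with diffeomorphisms and Möbius transformations, it gives the following.

- The complex structures converge smoothly.
- Outside a finite set $\mathcal A$, the conformal factors are locally uniformly bounded and $\Phi_k\rightharpoonup\Phi$ in $W^{2,2}_{loc}$.
- The limit $\Phi$ is a weak conformal immersion, possibly branched at points of $\mathcal A$.

We call such a sequence *normalized*.

**Theorem 2.** *Let $\Phi_k$ be normalized, with $\|q_k\|\to\infty$ and $q_k/\|q_k\|\to q$. Let $\mathcal Z$ be the zero set of $q$, let $\mathcal B$ be the set of branch points of $\Phi$, and put $\Sigma'=\Sigma\setminus(\mathcal Z\cup\mathcal B)$. Along a subsequence the following hold.*

*(i) $\Phi$ is isothermic for $q$. On compact subsets of $\Sigma'$, the conformal factors of $\Phi_k$ are bounded and $\Phi_k$ is bounded in $C^{1,1/2}$.*

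*(ii) As Radon measures,*
$$|dn_k|^2\,dvol_k\rightharpoonup|dn|^2\,dvol+\operatorname{tr}\mathcal V+\sum_{p\in\mathcal Z\cup\mathcal B}\mu_p\,\delta_p .$$
*Here $\mathcal V$ is a measure on $\Sigma'$ with values in nonnegative symmetric tensors, and $\operatorname{div}\mathcal V=0$ for the flat metric $|q|$.*

*(iii) If $p\in\mathcal B\setminus\mathcal Z$ has multiplicity $\theta$, then $\theta\ge3$ and $\mu_p=2\pi(\theta-1)^2$.*

*If $\Sigma$ is a torus, then $\mathcal Z=\emptyset$ and*
$$\lim_{k\to\infty} W(\Phi_k)=W(\Phi)+\tfrac14\operatorname{tr}\mathcal V(\Sigma')+\frac\pi2\sum_{p\in\mathcal B}(\theta_p-1)(\theta_p-3). \tag{1.4}$$

No smoothness of $\Phi$ is assumed. Diagonalizing $\mathcal V$ turns it into a stationary one-dimensional varifold, which need not be rectifiable. If $\mathcal V$ is diagonal in the coordinates of (1.2), then $\operatorname{div}\mathcal V=0$ says that its entries depend on $x_2$ and on $x_1$ respectively. This is the structure found in [Ri1].

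**Corollary.** *Let $\delta>0$.*

*(a) Consider constrained Willmore tori in $\mathbb R^m$ with $W\le12\pi-\delta$ and conformal class in a fixed compact set. There are $Q_0$ and $C$ such that each of them with $\|q\|\ge Q_0$ has a Möbius image whose conformal factor satisfies $\|\lambda\|_{L^\infty}\le C$ and whose Gauss map satisfies $\|n\|_{C^{0,1/2}}\le C$.*

*(b) The same bounds hold for all constrained Willmore tori in $\mathbb R^3$ with $W\le8\pi-\delta$, with no assumption on the multiplier or the conformal class. In genus $g\ge2$ they hold with $C=C(g,\delta,r)$, the Hölder bound being taken outside the $r$-neighbourhood of the isolated zeros of $q$.*

The last theorem answers Rivière's question in the negative.

**Theorem 3.** *Let $\Phi:B_1\to\mathbb R^m$ be any weak conformal immersion satisfying (1.2). Every point has a neighbourhood $V$ on which, for all large $Q$, there is a smooth conformal constrained Willmore immersion $\Phi_Q$ with multiplier $iQ\,dz^2$ such that*
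$$\Phi_Q\to\Phi\ \text{ strongly in }W^{2,2}(V),\qquad \lambda_Q\to\lambda\ \text{ uniformly on }V\qquad(Q\to\infty).$$

**Remark 1.** The cylinder over any planar curve with curvature in $L^2$ satisfies (1.2). By Theorem 3, the space $C^{1,1/2}$ in Theorem 1 therefore cannot be replaced by $C^{1,\beta}$ with $\beta>\frac12$, or by $W^{2,p}$ with $p>2$.

**Remark 2.** The tensor $\mathcal V$ can be nonzero. Let $k$ solve $k''+\frac12k^3+\mu k=0$ with $k(0)=a$ and $k'(0)=0$, and let $\mu\to\infty$.

The cylinder over the planar curve of curvature $k(x_1)$ solves (1.1) with $q=-\mu/4$. Proposition 2 below gives $\mathcal V=\frac{a^2}{2}\,\partial_1\otimes\partial_1\,dx$. This direction makes an angle $\pi/4$ with the axes of the coordinates in which $q$ is imaginary, in contrast with [Ri1].

For closed examples, draw the curve on $S^2$. One period of $k$ moves it by a rotation of angle $(1+o(1))\,2\pi\mu^{-1/2}$, which equals $2\pi/j$ for a suitable $\mu=\mu_j$. The resulting closed curves converge in $C^1$ to a great circle. Their Hopf tori [Pi] are constrained Willmore [BoPP], and their energies tend to $2\pi^2$ plus a positive multiple of $a^2$. By Lemma 1 their multipliers are unbounded. So smooth compactness fails at energies arbitrarily close to $2\pi^2$.

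**Remark 3.** We do not determine the atoms at the zeros of $q$. Theorem 3 is local, as Rivière's question is. We do not decide which closed isothermic surfaces are limits of closed constrained Willmore surfaces.

The proofs start from an exact divergence-free tensor of trace $|\nabla n|^2$, which extends the entropies of [Ri1] to equation (1.1). Above the scale $|q|^{-1/2}$ this tensor is nonnegative up to controlled errors. It therefore yields a version of the monotonicity formula for stationary one-dimensional varifolds [AA]. Sections 2 and 3 carry this out. Section 4 treats the limiting equation, and Sections 5 and 6 prove Theorems 2 and 3.

## 2. Entropies for Constrained Willmore Surfaces

We use the Möbius invariant equations of Burstall, Pedit and Pinkall [BPP, §3], whose Hopf differential is $\kappa=h/2$. With the Schwarzian
$$c=2(\lambda_{zz}-\lambda_z^2)+U\cdot h,$$
their Gauss and Ricci equations read
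$$c_{\bar z}=\tfrac12(|h|^2)_z+h\cdot D_z\bar h, \tag{2.1}$$
$$[D_{\bar z},D_z]\xi=R(h)\xi:=\tfrac12\big((\xi\cdot h)\bar h-(\xi\cdot\bar h)h\big). \tag{2.2}$$
The Euclidean Codazzi equation is
$$D_{\bar z}h=D_zU-\lambda_zU-\lambda_{\bar z}h. \tag{2.3}$$
Differentiating it gives $D_{\bar z}^2h+\frac12\bar ch=e^\lambda D_{\bar z}D_zH+\frac12(U\cdot\bar h)h$. By (2.2) the right side is real, and it is one quarter of the left side of (1.1). Hence (1.1) is equivalent to
$$D_{\bar z}^2h+\tfrac12\bar c\,h=F,\qquad F:=\Re(\bar qh). \tag{2.4}$$

Write $h'=D_{\bar z}h$, and set
$$\mathcal Q=h\cdot D_zh'-D_zh\cdot h'+\tfrac14(h\cdot h)|h|^2,\qquad \Theta=(h\cdot h')^2-(h\cdot h)(h'\cdot h').$$
For $m=3$, $\mathcal Q$ is a multiple of Bryant's quartic differential [Br]; see the appendix of [Bo] for its behaviour beyond the Willmore case. The sextic $\Theta$ is known to be holomorphic on Willmore surfaces [MWW]. Neither is holomorphic in general, but their failures combine with (2.1) as follows.

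**Proposition 1.** *Let $\Phi$ solve (1.1) with constant $q\ne0$. Put*
$$\rho=|U|^2+|h|^2,\qquad T=2U\cdot h-4\lambda_z^2-\frac{2\mathcal Q}{q}+\frac{3\Theta}{q^2}.$$
*Then $T_{\bar z}=\rho_z$. Equivalently,*
$$\mathcal T=\begin{pmatrix}\rho-\Re T&\Im T\\ \Im T&\rho+\Re T\end{pmatrix}\quad\text{satisfies}\quad\operatorname{div}\mathcal T=0,\quad\operatorname{tr}\mathcal T=|\nabla n|^2 .$$

**Proof.** Let $\Gamma=|h|^2(h\cdot h')-(h\cdot h)(\bar h\cdot h')$. By (2.4), $D_{\bar z}h'$ equals $\frac q2\bar h$ plus a multiple of $h$. Therefore
$$\Theta_{\bar z}=2(h\cdot h')(h\cdot D_{\bar z}h')-2(h\cdot h)(h'\cdot D_{\bar z}h')=q\,\Gamma .$$
Next we differentiate $\mathcal Q$ and commute derivatives by (2.2). The curvature terms add up to $h\cdot R(h)h'-h'\cdot R(h)h=\Gamma$. Using (2.4) we obtain
$$\mathcal Q_{\bar z}=h\cdot D_zF-D_zh\cdot F+\Gamma-\tfrac12\bar c_z\,(h\cdot h)+\tfrac14\big((h\cdot h)|h|^2\big)_{\bar z}.$$
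By the conjugate of (2.1), the last two terms add up to $\frac12\Gamma$. By (2.1) itself,
$$h\cdot D_zF-D_zh\cdot F=\tfrac q2\big(h\cdot D_z\bar h-\bar h\cdot D_zh\big)=q\big(c_{\bar z}-(|h|^2)_z\big).$$
It follows that
$$\Big(c-\frac{\mathcal Q}{q}+\frac{3\Theta}{2q^2}\Big)_{\bar z}=(|h|^2)_z .$$
Multiply by $2$ and use $4\lambda_{zz\bar z}=-K_z$ and $2|h|^2+K=\rho$. $\square$

We measure energy by the scale invariant quantity
$$\mathcal E(y,r)=\int_{B_r(y)}|\nabla n|^2+|\nabla\lambda|^2 .$$
Below the scale $|q|^{-1/2}$, the usual $\varepsilon$-regularity holds. We need it in a form that is linear in $\mathcal E^{1/2}$.

**Lemma 1.** *There is $\varepsilon_1>0$ such that, if $\Phi$ solves (1.1) on $B_\ell(y)$ with $|q|\le\ell^{-2}$ and $\mathcal E(y,\ell)\le\varepsilon_1$, then on $B_{\ell/2}(y)$*
$$|D^jU|+|D^jh|+|\nabla^{j+1}\lambda|\le C_j\,\ell^{-1-j}\,\mathcal E(y,\ell)^{1/2},\qquad j\ge0 .$$

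**Proof.** We may take $y=0$, $\ell=1$ and $\lambda(0)=0$. Let $w=(|\nabla n|^2+|\nabla\lambda|^2)^{1/2}$.

Suppose first that $w\le16$ on a disc centred at $0$. There $\lambda$ is bounded and $w$ is comparable to $|\nabla^2\Phi|$. Equation (1.1) takes the form
$$\Delta\Phi=2e^{2\lambda}H,\qquad \Delta H=\operatorname{div}\big((\nabla\pi_n)H\big)+\nabla\pi_n\cdot DH+N,$$
where $N$ is a smooth function of $(\nabla\Phi,\nabla^2\Phi,q)$ that vanishes when $\nabla^2\Phi=0$. Apply Caccioppoli's inequality to the second equation, and then the $L^p$ bootstrap to the pair. This bounds $\nabla^2\Phi$ and each of its derivatives on a smaller disc by $C\|w\|_{L^2}$. The bound is linear because every term on the right contains $\nabla^2\Phi$ or one of its derivatives.

In general, let $x_0$ maximize $(\frac34-|x|)\,w(x)$. If the maximum is at least $2$, dilate the disc of radius $1/w(x_0)$ about $x_0$ to the unit disc. Then $w\le2$, $w(0)=1$ and $|q|\le1$. The first case gives $1\le C\varepsilon_1^{1/2}$, which is false for small $\varepsilon_1$. Hence $w\le16$ on $B_{5/8}$, and the first case applies. $\square$

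Above that scale, the relevant property is positivity. For constant $q\neq0$ define
$$Z=U-\frac2q\,D_zh',\qquad M=2\nabla\lambda\otimes\nabla\lambda-|\nabla\lambda|^2\,\mathrm{Id}.$$
Define a symmetric tensor $S=S[h,Z]$ by its values on the unit vectors $e=(\cos\psi,\sin\psi)$:
$$S(e,e)=|e^{2i\psi}h-\bar Z|^2=|h|^2+|Z|^2-\Re\big(2e^{2i\psi}\,h\cdot Z\big). \tag{2.5}$$
By construction $S\ge0$.

**Proposition 2.** *Let $\Phi$ solve (1.1) with constant $q\neq0$. Put $\ell=|q|^{-1/2}$ and $\sigma(y)=\mathcal E(y,\ell)^{1/2}$. On an open set where $\sigma^2\le\varepsilon_1$ we have $|S|+|\mathcal T|\le C\ell^{-2}\sigma^2$, and for every test function $\varphi$ supported in that set*
$$\Big|\int\varphi\,(\mathcal T-S-M)\Big|\le C\int\ell^{-2}\sigma^2\big(\sigma|\varphi|+\ell|\nabla\varphi|\big). \tag{2.6}$$

**Proof.** Scale so that $|q|=1$. By Lemma 1, the quantities $U,h,\nabla\lambda,c$ and their derivatives are $O(\sigma)$. This gives the pointwise bound.

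Write $a\simeq b$ if $a-b=O(\sigma^3)+\operatorname{div}Y$ for a smooth vector field $Y=O(\sigma^2)$. Modulo $\simeq$, we may integrate quadratic expressions by parts and commute covariant derivatives in them. Equations (2.3) and (2.4) give $D_zU=h'+O(\sigma^2)$ and $D_{\bar z}h'=F+O(\sigma^2)$.

First, $\mathcal Q\simeq2h\cdot D_zh'$ and $\Theta\simeq0$, so
$$T\simeq2h\cdot Z-4\lambda_z^2 .$$
Second,
$$|D_zh'|^2\simeq|D_{\bar z}h'|^2\simeq|F|^2,\qquad U\cdot D_zh'\simeq-h'\cdot h'\simeq h\cdot D_{\bar z}h'\simeq h\cdot F .$$
Since $1/q=\bar q$ and $F$ is real, it follows that
$$|Z|^2-|U|^2=4|D_zh'|^2-4\Re(\bar q\,U\cdot D_zh')\simeq4|F|^2-4\,\Re(\bar qh)\cdot F=0 .$$
Thus $\rho\simeq|h|^2+|Z|^2$. Now $\mathcal T(e,e)=\rho-\Re(e^{2i\psi}T)$ and $M(e,e)=\Re(4e^{2i\psi}\lambda_z^2)$. Comparison with (2.5) gives $\mathcal T\simeq S+M$, which is (2.6). $\square$

## 3. A Monotonicity Formula and the Proof of Theorem 1

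Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. Given a centre $x$, let
$$\chi_r(y)=\chi(|y-x|/r),\qquad X_r=(y-x)\chi_r,\qquad e_y=\frac{y-x}{|y-x|}.$$
Testing $\operatorname{div}\mathcal T=0$ with $X_r$ gives
$$\int\chi_r|\nabla n|^2=-\int\frac{|y-x|}r\,\chi'\Big(\frac{|y-x|}r\Big)\,\mathcal T(e_y,e_y)\,dy. \tag{3.1}$$

**Proposition 3.** *There are $\varepsilon_2,C>0$ such that, if $\Phi$ solves (1.1) on $B_R$ with any constant $q$ and $\mathcal E_0:=\mathcal E(0,R)\le\varepsilon_2$, then*
$$\mathcal E(x,r)\le C\,\frac rR\,\mathcal E_0\qquad\text{for }|x|\le R/2,\ r\le R/2 .$$

**Proof.** If $|q|R^2$ is below a fixed constant, this follows from Lemma 1. So we scale to $|q|=1$ and assume that $R$ is large. For a centre $x$, write $\mathcal E(r)=E(r)+G(r)$, where $E$ and $G$ are the integrals of $|\nabla n|^2$ and $|\nabla\lambda|^2$ over $B_r(x)$.

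*Step 1: two inequalities.* The frame $e_i=e^{-\lambda}\partial_i\Phi$ satisfies
$$-\Delta\lambda=\partial_1e_1\cdot\partial_2e_2-\partial_2e_1\cdot\partial_1e_2,\qquad|\nabla e_1|^2+|\nabla e_2|^2=|\nabla n|^2+2|\nabla\lambda|^2. \tag{3.2}$$
On $B_r(x)$, split $\lambda$ into a harmonic function and a function vanishing on the boundary. Wente's inequality [We, He] gives
$$G(s)\le C(s/r)^2G(r)+C\,\mathcal E(r)^2,\qquad s\le r. \tag{3.3}$$

Let $I(t)=\int\chi_t\operatorname{tr}S$. Since $S\ge0$ and $\chi'\le0$,
$$I(t)-tI'(t)\le\int S:\nabla X_t .$$
Fix $r\geq1$ and let $\sigma_*=\sup_{B_r(x)}\sigma$. For $1\le t\le r$ put $\eta(t)=(\sigma_*+t^{-1})\,\mathcal E(2t)$. We have $\int_{B_t(x)}\sigma^2\le\pi\mathcal E(2t)$. Hence (2.6) and $\operatorname{div}\mathcal T=0$ imply
$$\Big(\frac{I(t)}t\Big)'\ge-C\,\frac{G(t)+\eta(t)}{t^2}.$$
Since $M$ is trace-free, (2.6) also gives $E(s/2)\le I(s)+C\eta(s)$. Moreover $I(r)\le C\mathcal E(2r)$. Integrating, we get for $1\le s\le r$
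$$\frac{E(s/2)}s\le C\Big(\frac{\mathcal E(2r)}r+\frac{\eta(s)}s+\int_s^r\frac{G(t)+\eta(t)}{t^2}\,dt\Big). \tag{3.4}$$

*Step 2: decay with exponent $3/4$.* Let $|x|\le3R/4$, $\varrho\le R/8$ and $\vartheta\le\frac14$, and suppose that $\vartheta\varrho\ge L\ge1$. Apply (3.4) with $s=2\vartheta\varrho$ and $r=\varrho/2$. Estimate $G$ by (3.3), and use $\sigma_*\le\varepsilon_2^{1/2}$. The result is
$$\mathcal E(\vartheta\varrho)\le C\big(\vartheta+\varepsilon_2^{1/2}+L^{-1}\big)\,\mathcal E(\varrho).$$
Choose $\vartheta$, and then $\varepsilon_2$ and $L$, so that the factor is at most $\vartheta^{3/4}$. Iteration gives
$$\mathcal E(x,t)\le C(t/R)^{3/4}\mathcal E_0\qquad\text{for }1\le t\le R/8,\ |x|\le3R/4. \tag{3.5}$$

*Step 3: the sharp exponent.* Now let $|x|\le R/2$ and $r=R/16$. By (3.5), $\sigma_*\le CR^{-3/8}$. Inserting (3.5) into (3.3) and iterating, we find
$$G(t)\le C(t/R)^{3/2}\mathcal E_0\qquad\text{for }1\le t\le R/8 .$$
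For a constant $L'\geq1$, let $N=\sup\{\mathcal E(t)/t:\ L'\le t\le R/8\}$. We apply (3.4) with $s=2t$ when $t\le R/32$, and the trivial bound when $t>R/32$. This yields
$$N\le C\,\frac{\mathcal E_0}R+C\Big(R^{-3/8}\log R+\frac1{L'}\Big)N .$$
Fix $L'$ large and then take $R$ large. The last term is absorbed, so $N\le C\mathcal E_0/R$.

This proves the claim for radii at least $L'$. Radii in $[\frac12,L']$ follow by increasing $C$. For $t\le\frac12$, Lemma 1 gives $\mathcal E(t)\le Ct^2\mathcal E(1)$. $\square$

**Proof of Theorem 1.** Testing $-\Delta\lambda=K$ with $\zeta^2\lambda$, for a cut-off $\zeta$, gives $\mathcal E(0,\frac34)\le C(\Lambda)$.

Fix $x\in B_{1/2}$, and let $a(r)$ be the integral of $|\nabla n|^2+|\nabla\lambda|^2$ over $B_{2r}(x)\setminus B_{r/4}(x)$. These annuli are disjoint for $r=8^{-j}$, $j\ge1$. So for each $\varepsilon\in(0,\varepsilon_1)$ there is a radius $r\in[r_1(\Lambda,\varepsilon),\frac18]$ with $a(r)\le\varepsilon$.

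Let $\bar\lambda$ be the mean of $\lambda$ on that annulus. Test $-\Delta\lambda=K$ with $\chi_r^2(\lambda-\bar\lambda)$ and use Poincaré's inequality on the annulus. This gives
$$\mathcal E(x,r/2)\le C(1+\Lambda)\Big(\int\chi_r|\nabla n|^2+\varepsilon\Big).$$
In the first alternative, the integral is at most $\varepsilon_0^2$. In the second, take $Q_0=16/r_1^2$. Then $\ell\le r/4$, so Proposition 2 applies on the support of $\nabla\chi_r$, and (3.1) bounds the integral by $Ca(r)\le C\varepsilon$.

For $\varepsilon$ and $\varepsilon_0$ small, we obtain $\mathcal E(x,r/2)\le\varepsilon_2$ in both cases. Proposition 3 then gives $\mathcal E(x,s)\le Cs$. Since $|\nabla^2\Phi|^2=e^{2\lambda}(|\nabla n|^2+4|\nabla\lambda|^2)$, this is the first assertion. The second follows from Morrey's lemma. $\square$

## 4. Two Lemmas on the Limiting Equation

Let $\Phi$ be a weak conformal immersion satisfying (1.2). Set
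$$k_1=U+h,\qquad k_2=U-h,\qquad\lambda_i=\partial_i\lambda .$$
Then $K=k_1\cdot k_2$, and
$$\partial_1e_1=-\lambda_2e_2+k_1,\qquad\partial_2e_1=\lambda_1e_2,\qquad\partial_1e_2=\lambda_2e_1,\qquad\partial_2e_2=-\lambda_1e_1+k_2. \tag{4.1}$$
The first lemma extends the entropies of [Ri1] from smooth to weak immersions.

**Lemma 2.** *Take a sufficiently small square about any point, and rescale it to $\Omega=(-1,1)^2$. Then the functions $a_1(x_1)=\operatorname{ess\,sup}_{x_2}|k_1|$ and $a_2(x_2)=\operatorname{ess\,sup}_{x_1}|k_2|$ satisfy*
$$\|a_1\|_{L^2}+\|a_2\|_{L^2}\le C\|\nabla n\|_{L^2(\Omega)} .$$
*Moreover $\lambda\in W^{2,2}_{loc}$ and*
$$\operatorname{div}\big(\operatorname{diag}(|k_2|^2,|k_1|^2)+M\big)=0. \tag{4.2}$$

**Proof.** By (3.2) and [CLMS], $\lambda\in W^{2,1}_{loc}$. The compatibility conditions of (4.1) therefore hold in $L^1$:
$$\partial_2k_1=\lambda_2k_2-Ke_2,\qquad\partial_1k_2=\lambda_1k_1-Ke_1. \tag{4.3}$$
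Since $k_i$ is normal, we have $\big|\partial_2|k_1|\big|\le|\lambda_2||k_2|$ on almost every vertical line, and symmetrically for $k_2$. In particular $a=(a_1,a_2)\in L^1$, and
$$a\le a^0+\mathcal Ka,\qquad \mathcal Ka=\Big(\int|\lambda_2|\,a_2\,dx_2,\ \int|\lambda_1|\,a_1\,dx_1\Big).$$
Here $a^0$ consists of the averages of $|k_1|$ in $x_2$ and of $|k_2|$ in $x_1$.

The norm of $\mathcal K$ on $L^2$ is at most $C\|\nabla\lambda\|_{L^2}$. Its norm on $L^1$ is controlled by the integrals of $|\nabla\lambda|$ along coordinate lines, hence by $C\|\nabla\lambda\|_{W^{1,1}}$. Both norms are at most $\frac12$ if the original square is small. Then $\mathcal K^ja\to0$ in $L^1$, so $a\le\sum_j\mathcal K^ja^0$. This gives the $L^2$ bound.

It follows that $|K|\le a_1a_2\in L^2$, and so $\lambda\in W^{2,2}_{loc}$. By (4.3), $\partial_1|k_2|^2=2\lambda_1K$ and $\partial_2|k_1|^2=2\lambda_2K$, with right sides in $L^1$. Finally $\operatorname{div}M=2\Delta\lambda\,\nabla\lambda=-2K\nabla\lambda$, which proves (4.2). $\square$

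**Lemma 3.** *Near every point, $\Phi$ is the strong $W^{2,2}$ limit of smooth conformal immersions satisfying (1.2), with uniformly convergent conformal factors.*

**Proof.** We work on a square as in Lemma 2, small enough that $\lambda\in W^{2,2}(\Omega)$.

Since $|\partial_i\pi_n|\le Ca_i(x_i)$, the projection $\pi_n$ has small oscillation. Projecting a constant frame and orthonormalizing gives a $W^{1,2}$ normal frame. The tangential part of $\partial_i$ of a normal field is parallel to $e_i$, so the $L^2$ connection form of this frame has zero curvature. A flat antisymmetric $L^2$ connection on a simply connected planar domain is trivialized by a $W^{1,2}_{loc}$ orthogonal gauge [Li]. After shrinking the square, we may therefore use a parallel normal frame.

In this frame $k_i$ takes values in $\mathbb R^{m-2}$, and (4.3) and the Gauss equation become
$$k_1=\varphi_1(x_1)+\int_0^{x_2}\lambda_2k_2\,dx_2,\qquad k_2=\varphi_2(x_2)+\int_0^{x_1}\lambda_1k_1\,dx_1,\qquad\lambda=\lambda^0+\mathcal N(k_1\cdot k_2). \tag{4.4}$$
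Here $\varphi_i\in L^2$, the operator $\mathcal N:L^2(\Omega)\to W^{2,2}(\Omega)$ is the Newtonian potential, and $\lambda^0$ is harmonic.

Give the pairs $k=(k_1,k_2)$ the norm $\|k\|=\|a_1\|_{L^2}+\|a_2\|_{L^2}$. In this norm, the integral terms in (4.4) are bounded by
$$C\|\nabla\lambda\|_{L^2}\|k\|\le C\big(\|\nabla\lambda^0\|_{L^2}+\|k\|^2\big)\|k\|,$$
and they satisfy the corresponding estimate for differences. On a small square, the norms of $\varphi_i$, $\nabla\lambda^0$ and $k$ are small by Lemma 2. Thus $k$ is the fixed point of a contraction, and it depends continuously on $\varphi_1,\varphi_2\in L^2$.

Keep $\lambda^0$ fixed and approximate $\varphi_i$ by smooth functions. We obtain solutions $k^j\to k$, with $\lambda^j\to\lambda$ in $W^{2,2}$.

These solutions are smooth in the interior. Indeed, $\nabla\lambda^j$ has uniformly bounded $L^2$ norms on coordinate lines, so (4.4) shows that $k^j$ is bounded. Hence $\lambda^j\in C^{1,\beta}_{loc}$. If $\lambda^j\in C^{s+1,\beta}_{loc}$, then Picard iteration in the first two equations, on smaller concentric squares, gives $k^j\in C^{s,\beta}_{loc}$. The third equation then gives $\lambda^j\in C^{s+2,\beta}_{loc}$.

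Equations (4.4) imply the Gauss, Codazzi and Ricci equations. They therefore define smooth isothermic immersions $\Phi^j$. The full orthonormal frames satisfy $d\mathcal F^j=\mathcal F^j\omega^j$, with $\omega^j\to\omega$ in $L^2$. Consequently
$$d(\mathcal F^j\mathcal F^{-1})=\mathcal F^j(\omega^j-\omega)\mathcal F^{-1}\to0\quad\text{in }L^2 .$$
After rigid motions, $\mathcal F^j\to\mathcal F$ in $W^{1,2}$ and $\Phi^j\to\Phi$ in $W^{2,2}$. $\square$

## 5. Proof of Theorem 2 and of the Corollary

**Proof of Theorem 2.** Near a point $p\notin\mathcal Z$, choose smoothly convergent conformal charts centred at $p$ in which $q_k=iQ_k\,dz^2$, where $Q_k=\|q_k\|$. Let $\ell_k=Q_k^{-1/2}$. Passing to a subsequence, let $\mu$ be the limit of the measures $|dn_k|^2dvol_k$.

*Step 1: points where the conformal factors are locally uniformly bounded.* Theorem 1 applies near such a point. It gives a uniform $C^{1,1/2}$ bound, as well as $\sigma_k^2\le C\ell_k$. In particular $\lambda_k\to\lambda$ locally uniformly, and $(U_k,h_k)\rightharpoonup(U,h)$ in $L^2_{loc}$.

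Since $\Delta\lambda_k$ is bounded in $L^1$, testing with $\zeta^2(\lambda_k-\lambda)$ shows that $\nabla\lambda_k\to\nabla\lambda$ strongly in $L^2_{loc}$. Hence $M_k\to M$ in $L^1_{loc}$.

Lemma 1 gives the local bounds
$$\|Z_k\|_{L^2}\le C,\qquad\|h_k'\|_{L^2}+\|\bar c_kh_k\|_{L^1}\le C/\ell_k .$$
For a fixed vector-valued test function $\varphi$, we therefore have
$$Q_k^{-1}\int\varphi\cdot D_zh_k'=-\ell_k^2\int\partial_z(\pi_{n_k}\varphi)\cdot h_k'=O(\ell_k),$$
and likewise with $D_{\bar z}$. It follows that $Z_k\rightharpoonup U$. Dividing (2.4) by $Q_k$, we also find $\Im h=0$.

The right side of (2.6) is $O(\ell_k^{1/2})$. So a subsequence of $S_k=S[h_k,Z_k]$ converges to a tensor-valued measure $\mathbf S\ge0$ with
$$\operatorname{tr}\mathbf S=\mu,\qquad\mathcal T_k\to\mathbf S+M\ \text{ in }\mathcal D',\qquad\operatorname{div}(\mathbf S+M)=0. \tag{5.1}$$
By (2.5) and weak lower semicontinuity,
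$$\mathcal V:=\mathbf S-S[h,U]\,dx\ge0 .$$
Since $h$ is real, $S[h,U]=\operatorname{diag}(|k_2|^2,|k_1|^2)$. Subtracting (4.2) from (5.1) gives $\operatorname{div}\mathcal V=0$, and $\operatorname{tr}\mathcal V=\mu-|\nabla n|^2dx$. The limiting charts differ by maps $z\mapsto\pm z+\text{const}$. Thus $\mathcal V$ is a well-defined tensor on the flat surface.

*Step 2: points $p\in\mathcal A\setminus\mathcal Z$.* Step 1 applies on a punctured disc about $p$. By [MS] and [KL, Theorem 3.1],
$$\lambda=(\theta-1)\log|z|+\omega,\qquad\omega\in W^{1,2},$$
where $\theta\ge1$ is the multiplicity of $\Phi$ at $p$.

The identity (3.1), centred at $p$, holds for every $\Phi_k$, and its right side involves only an annulus. Let $k\to\infty$, using (5.1), and then let $r\to0$. The contribution of $\mathbf S$ is at most $C\mu(B_r\setminus\{0\})$, which tends to zero. The terms of $M$ that contain $\omega$ also disappear in the limit, by the Cauchy–Schwarz inequality. What remains is
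$$\mu(\{p\})=-\int\frac{|y|}r\,\chi'\Big(\frac{|y|}r\Big)\frac{(\theta-1)^2}{|y|^2}\,dy=2\pi(\theta-1)^2. \tag{5.2}$$
In the same way, $\int\chi_rK_k=\int\nabla\chi_r\cdot\nabla\lambda_k$ tends to $-2\pi(\theta-1)$. Now $|U_k|^2=\frac14|\nabla n_k|^2+\frac12K_k$. So the limit of the measures $|U_k|^2dx$ has an atom at $p$ of mass
$$\frac\pi2(\theta-1)^2-\pi(\theta-1)=\frac\pi2(\theta-1)(\theta-3). \tag{5.3}$$
This number must be nonnegative, so $\theta\ne2$.

If $\theta=1$, then (5.2) shows that $\int|\nabla n_k|^2$ is small on a small disc about $p$, for large $k$. Hélein's frames [He, Lemma 5.1.4] and Wente's inequality then show that $\lambda_k$ differs from a harmonic function by a uniformly bounded one. Since $\lambda_k$ is bounded on the boundary circle, it is bounded on the disc. Step 1 therefore applies at $p$ as well.

This proves (i), (ii) and (iii). On $\Sigma'$, the curvature measures $K_k\,dx$ converge to $K\,dx$, because $\lambda_k\to\lambda$. Together with (5.3), this gives (1.4). $\square$

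**Proof of the Corollary.** (a) Suppose that the claim fails along a sequence with $\|q_k\|\to\infty$, and normalize that sequence. Its limit has $W(\Phi)<12\pi$. By the Li–Yau inequality, which holds for branched weak immersions [KL], all multiplicities are at most $2$. By Theorem 2(iii) there are then no branch points, so $\Sigma'=\Sigma$. Part (i) of that theorem gives a contradiction.

(b) We use Theorems 4.1 and 5.1 of [KS2], whose energy threshold in $\mathbb R^3$ is $8\pi$ in every genus by [MN]. They state that, for $W\le8\pi-\delta$, the conformal class lies in a compact set and some Möbius image has uniformly bounded conformal factor. Take a sequence of surfaces normalized in this way. If $\|q_k\|\to\infty$, Theorem 1 gives the required bound.

If $\|q_k\|$ is bounded, then by Lemma 1 it suffices to exclude concentration of $\mathcal E$. We use the classical blow-up argument of [KS1]. Suppose that $\max_x\mathcal E_k(x,r_k)=\varepsilon_1$ with $r_k\to0$, and rescale at a maximum point. By Lemma 1, the rescaled maps converge smoothly to a Willmore immersion $\Psi:\mathbb C\to\mathbb R^3$. It has bounded conformal factor, finite total curvature and $\mathcal E(0,1)=\varepsilon_1$.

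The weak limit of the original sequence is a closed surface, so it has energy at least $4\pi$. Hence $W(\Psi)\le4\pi-\delta$. The end of $\Psi$ has multiplicity one [MS]. An inversion turns $\Psi$ into a sphere of energy less than $8\pi$, which is Willmore away from one point of density one.

The residue at that point vanishes, because a loop around it bounds a disc in the regular part. The sphere is therefore smooth [KS1, Be], and it is round by [Br]. Thus $\Psi$ is a plane. Its conformal factor is bounded and harmonic, hence constant. This contradicts $\mathcal E(0,1)=\varepsilon_1$. $\square$

## 6. Proof of Theorem 3

By Lemma 3 and a diagonal argument, it suffices to prove the following statement.

**Proposition 4.** *Let $\Phi$ be a smooth conformal immersion satisfying (1.2) on a neighbourhood of $\overline{B_2}$. For large $Q$ there are conformal constrained Willmore immersions $\Phi_Q:B_1\to\mathbb R^m$, with multiplier $iQ\,dz^2$, such that $\Phi_Q\to\Phi$ in $C^2$.*

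The curvature of $\Phi$ is not assumed small. We compensate for this with an exponential weight.

**Proof.** *Step 1: the system.* Let $h_0$ and $c_0$ be the invariants of $\Phi$ in a parallel normal frame, so that $h_0$ is real. We look for
$$h=h_0+u,\qquad c=c_0+\gamma,\qquad D_{\bar z}=\partial_{\bar z}+\alpha,\qquad D_z=\partial_z+\bar\alpha,$$
where $\alpha$ is a complex antisymmetric matrix. We impose (2.4) with $q=iQ$, equation (2.1), and
$$\alpha_z=\tfrac12\big([\alpha,\bar\alpha]-R(h)\big). \tag{6.1}$$
Both terms in the parentheses are purely imaginary. Hence (6.1) implies the Ricci equation $\bar\alpha_{\bar z}-\alpha_z+[\alpha,\bar\alpha]=R(h)$.

Put $\varepsilon=1/(4Q)$, $u=u_1+iu_2$ and $\square=\partial_1^2-\partial_2^2$. The imaginary and real parts of (2.4) are
$$\begin{pmatrix}2\partial_1\partial_2&\square\\-\varepsilon\square&1+2\varepsilon\partial_1\partial_2\end{pmatrix}\begin{pmatrix}u_1\\u_2\end{pmatrix}=\begin{pmatrix}-\Im N\\ \varepsilon(w_0+\Re N)\end{pmatrix}. \tag{6.2}$$
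Here $w_0=4\partial_{\bar z}^2h_0+2\bar c_0h_0$ is real and smooth, and
$$N=2(\bar c_0u+\bar\gamma h)+4\big(2\alpha h_{\bar z}+\alpha_{\bar z}h+\alpha^2h\big).$$
The determinant of the matrix in (6.2) is $2\partial_1\partial_2+\varepsilon\Delta^2$.

*Step 2: uniform right inverses.* We use the following consequence of Hörmander's theorem on fundamental solutions [Hö, Theorem 10.2.1], obtained by multiplying by a cut-off. Let $P\neq0$ be a polynomial of degree at most four. There is a compactly supported distribution $E_P$ such that $P(-i\partial)(E_P*g)=g$ on $B_2$ for all $g$ supported in $B_2$, and
$$|\widehat{E_P}(\xi)|\le\frac{C}{|P(\xi)|+|\nabla P(\xi)|},$$
with $C$ independent of $P$.

For $\tau\ge4$, define $\|g\|_s=\|e^{\tau(x_1+x_2)}g\|_{H^s(\mathbb R^2)}$. Conjugation by the weight replaces $\xi$ by $\zeta=\xi+i\tau(1,1)$. The symbol of the determinant becomes
$$P=-2\zeta_1\zeta_2+\varepsilon(\zeta\cdot\zeta)^2 .$$
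We claim that, for $\varepsilon\le\varepsilon(\tau)$ and an absolute constant $b>0$,
$$|P|+|\nabla P|\ge b\,(\tau^2+|\xi|)(1+\varepsilon|\zeta|^2). \tag{6.3}$$
For $|\xi|\le\tau^2$, this follows from $|\zeta_1\zeta_2|\ge\tau^2$ once $\varepsilon$ is small. For $|\xi|\ge\tau^2$, we have $|\zeta\cdot\zeta|\ge\frac12|\xi|^2$, and the claim follows by combining
$$\zeta\cdot\nabla P-2P=2\varepsilon(\zeta\cdot\zeta)^2\qquad\text{and}\qquad|\nabla P|\ge2|\zeta|-4\varepsilon|\zeta|^3 .$$

Consider (6.2) with a right side $(g_1,\varepsilon g_2)$ supported in $B_2$. Solve it with $E_P$ and the adjugate matrix. The symbols that then act on $g=(g_1,g_2)$ are bounded by $C(1+\varepsilon|\zeta|^2)|\widehat{E_P}|$. By (6.3), the solution satisfies
$$\|u\|_s\le C\tau^{-2}\|g\|_s,\qquad\|u\|_s\le C\|g\|_{s-1}, \tag{6.4}$$
uniformly in $\varepsilon$. If $g_1=0$ and $g_2$ is a fixed smooth function, the solution is $O(\varepsilon)$.

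The conjugated symbols of $\partial_z$ and $\partial_{\bar z}$ are linear. Each vanishes at a single real point $\xi_\tau$, with $|\xi_\tau|=\sqrt2\,\tau$. The same theorem gives right inverses $\mathcal C$ on $B_2$ whose multipliers are bounded by $C/(1+|\xi-\xi_\tau|)$. Consequently
$$\|\mathcal Cg\|_s+\|\nabla\mathcal Cg\|_s+\|\mathcal C\nabla g\|_s\le C\tau\|g\|_s. \tag{6.5}$$

*Step 3: the contraction.* Subtract from (2.1) the same equation for $(h_0,c_0)$. Multiply the right sides of this equation, of (6.1) and of (6.2) by a cut-off that is supported in $B_2$ and equals $1$ on $B_{3/2}$. Applying the right inverses gives a fixed point problem for $(u,\gamma,\alpha)$. We use the norm
$$\|u\|_3+\tau^{-3/2}\big(\|\gamma\|_3+\|\alpha\|_3+\|\nabla\alpha\|_3\big).$$

Multiplication by a fixed smooth compactly supported function is bounded for $\|\cdot\|_s$, uniformly in $\tau$. The linear terms are as follows.

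- The linear part of $N$ has order zero in $(u,\gamma,\alpha,\nabla\alpha)$.
- The linear part of the right side of (2.1) has order one in $u$. It does not contain $\alpha$, because $h_0\cdot\bar\alpha h_0=0$.
- The linear part of the right side of (6.1) has order zero in $u$.

By (6.4) and (6.5), the linear part of the fixed point map has norm at most $C(\Phi)\,\tau^{-1/2}$. Fix $\tau$ so that this is at most $\frac12$.

The higher order terms in (6.2) and (2.1) lie in the algebra $H^2$, and those in (6.1) lie in $H^3$. Each right inverse gains one derivative, uniformly in $\varepsilon$. On a ball of radius $\varrho\le1$, these terms therefore contribute a Lipschitz constant $O(\varrho)$. The constant term comes from $w_0$ and is $O(\varepsilon)$.

For small $\varepsilon$ there is thus a fixed point of size $O(\varepsilon)$. It solves (2.1), (2.4) and (6.1) on $B_{3/2}$. For fixed $\varepsilon$ this system is elliptic, and a bootstrap shows that the solution is smooth.

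*Step 4: the immersion.* Equations (2.1), (2.2) and the imaginary part of (2.4) are the integrability conditions of the linear Möbius frame system of [BPP, §3.3]. The coefficients of that system are polynomials in $h$, $D_{\bar z}h$, $c$, $\alpha$ and their conjugates. They converge uniformly to those of $\Phi$.

Integrate the system with the initial frame of $\Phi$. The frames converge uniformly, and the system expresses the second derivatives of the lift of the immersion in terms of the frame. We obtain conformal immersions $\Phi_Q\to\Phi$ in $C^2(\overline{B_1})$, with invariants $h$, $c$ and $D$. By (2.4), they are constrained Willmore with multiplier $iQ\,dz^2$.

This proves Proposition 4, and with it Theorem 3. $\square$
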